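\documentclass[11pt]{article}
\usepackage[width=165mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Fl}{F_{\mathrm{lift}}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}

\title{The crack-tip gap for the Mumford--Shah convex lifting:\\ a proof by crossing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carioni and Patrini recently showed that the convex lifting of the planar Mumford--Shah functional has a gap at the crack-tip, which therefore has no calibration, even on an annulus. We give a simpler proof. The graphs of two horizontal translates of the crack-tip cross each other. In the average of their subgraphs the crossing can be rounded off. This saves an energy proportional to the length of the translation, while the cost of translating is quadratic in that length. The resulting competitor takes only the values $0$, $\frac12$ and $1$, and the gap it produces is a fixed fraction of the energy.
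\end{abstract}

\section{Introduction}

For a bounded open set $\Omega\subset\R^2$, the homogeneous Mumford--Shah energy \cite{MS} of $v\in{\rm SBV}(\Omega)$ is
\[
\MS(v)=\int_\Omega|\nabla v|^2\,dx+\Ha(S_v),
\]
where $S_v$ denotes the singular set of $v$. In the regularity theory of this functional \cite{DLF}, the model for the end of a crack is the crack-tip
\[
\hat u(\rho,\theta)=\sqrt{\frac{2\rho}{\pi}}\,\sin\frac\theta2,\qquad -\pi<\theta\le\pi .
\]
Its global minimality is a theorem of Bonnet and David \cite{BD}; see also \cite{DDF}.

Alberti, Bouchitt\'e and Dal Maso \cite{ABD} developed a calibration method for proving minimality. Behind it lies a convex functional $\Fl$, defined for functions on $\Omega\times\R$, which coincides with $\MS$ on indicators of subgraphs. A function can be calibrated only if its subgraph minimizes $\Fl$. In one dimension the subgraph of a minimizer of $\MS$ always does, by work of Chambolle \cite{Ch} (see also \cite{Ca}). The higher-dimensional case, and the calibration of the crack-tip, were left open in \cite{ABD}.

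Both questions were answered in the negative by Carioni and Patrini \cite{CP}. For large $L$ they found, on the annulus
\[
\Omega_L=\{x\in\R^2: e^{-4L}<|x|<2e^{-L}\},
\]
a competitor with the boundary values of the crack-tip and lifted energy below $\MS(\hat u)$. It is the average of the subgraphs of a continuum of vertical shifts $\hat u+ah$. They bound its energy by combining the two constraints in the definition of $\Fl$ through Jensen's inequality. Gain and cost are both quadratic in the height of $h$, and a logarithmic cut-off is needed to separate them.

Here we obtain the gap, on the same annuli and in the same class of competitors, by a different mechanism. There is no continuum of graphs, no logarithmic cut-off and no analysis of the admissible fields. About $\Fl$ we need only the basic fact that the flux of an admissible field through a graph is at most the energy of that graph. The argument also gives more. The gap on $\Omega_L$ has the optimal order $e^{-L}$, compared with the lower bound of order $e^{-2L}$ in \cite{CP}, and it persists for every local convex lifting (Remarks \ref{rem:constants} and \ref{rem:local}).

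The idea is the following. Move the tip forwards by $s$ in one copy of $\hat u$ and backwards by $s$ in another, keeping the boundary values. The first-order changes of energy cancel, so the average of the two subgraphs costs $\MS(\hat u)+O(s^2)$. Ahead of the tips, both copies vanish on the horizontal axis, with different slopes. The average of two subgraphs does not change if the two functions are replaced by their minimum and maximum. But the maximum has a corner, so it is not harmonic and its energy can be lowered. By scaling, the saving is a fixed multiple of $s$, which exceeds the cost when $s$ is small.

Exchanging two crossing sheets and rounding off the corner is a classical device, used for instance by Meeks and Yau \cite{MY} for minimal discs and, in its min--max form, by Moser \cite{Mo} for minimal graphs. The statement to be proved, the choice of an annulus as domain, and the use of a symmetric average to cancel first-order terms are taken from \cite{CP}.

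\medskip
\noindent\textbf{AI statement.} The proof and the text of this note were produced by an AI system.

\section{Preliminaries}

Our notation for ${\rm BV}$ and ${\rm SBV}$ functions follows \cite{AFP}. The traces of $v\in{\rm SBV}(\Omega)$ on $S_v$ are $v^-<v^+$, and the unit normal $\nu_v$ points towards the side of $v^+$. We write $\one_v(x,t)$ for the indicator of $\{(x,t):v(x)>t\}$ and, for a Borel set $A$,
\[
\MS(v,A)=\int_A|\nabla v|^2\,dx+\Ha(S_v\cap A).
\]
We let $B_\rho$ be the \emph{closed} disc $\{|x|\le\rho\}$ and $e_1=(1,0)$. The crack-tip is harmonic off the half-line $(-\infty,0]\times\{0\}$ and satisfies
\begin{equation}\label{eq:tip}
\hat u(\lambda x)=\sqrt\lambda\,\hat u(x)\quad(\lambda>0),\qquad
\int_{B_\rho}|\nabla\hat u|^2\,dx=\rho,\qquad \MS(\hat u,B_\rho)=2\rho .
\end{equation}
The next result is needed only to interpret our estimate as a gap between two infima.

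\begin{theorem}[Bonnet and David \cite{BD}]\label{thm:BD}
If $v\in{\rm SBV}(\Omega)$ and $\{v\ne\hat u\}\Subset\Omega$, then $\MS(\hat u)\le\MS(v)$.
\end{theorem}

\subsection{The lifted functional, calibrations and the gap}

Let $K$ consist of the bounded Borel fields $\phi=(\phi^x,\phi^t):\Omega\times\R\to\R^2\times\R$ such that
\begin{itemize}
\item[a)] $|\phi^x(x,t)|^2\le4\phi^t(x,t)$ for a.e.\ $x$ and all $t$;
\item[b)] $\big|\int_{t_1}^{t_2}\phi^x(x,t)\,dt\big|\le1$ for $\Ha$-a.e.\ $x$ and all $t_1,t_2$.
\end{itemize}
The lifted functional and the class of competitors are
\[
\Fl(w)=\sup_{\phi\in K}\int_{\Omega\times\R}\phi\cdot Dw,\qquad
\mathcal G_{\hat u}=\big\{w\in{\rm BV}_{\rm loc}(\Omega\times\R):\{w\ne\one_{\hat u}\}\Subset\Omega\times\R\big\}.
\]
In \cite{CP} condition b) is imposed at every $x$. This shrinks $K$, so our upper bounds apply to that definition too.

For $v\in{\rm SBV}(\Omega)$ and a Borel set $A\subset\Omega$, the flux through the graph of $v$ is given by \cite[(1.4) and Section 2]{ABD}:
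\begin{equation}\label{eq:flux}
\int_{A\times\R}\phi\cdot D\one_v=\int_A\big(\phi^x(x,v)\cdot\nabla v-\phi^t(x,v)\big)\,dx
+\int_{A\cap S_v}\Big(\int_{v^-}^{v^+}\phi^x(x,t)\,dt\Big)\cdot\nu_v\,d\Ha .
\end{equation}
By a) the first integrand is at most $|\nabla v|^2$, and by b) the second is at most $1$. Hence
\begin{equation}\label{eq:basic}
\int_{A\times\R}\phi\cdot D\one_v\le\MS(v,A)\qquad\text{for every }\phi\in K.
\end{equation}

\begin{definition}
A \emph{calibration} for $\hat u$ in $\Omega$ is a divergence-free field $\phi$, either of class $C^1$ or approximately regular in the sense of \cite{ABD}, that satisfies a), b) and $\int_{\Omega\times\R}\phi\cdot D\one_{\hat u}=\MS(\hat u)$.
\end{definition}

Suppose that $\phi$ is a calibration and $w\in\mathcal G_{\hat u}$. The divergence theorem \cite[Lemma 2.4]{ABD}, applied to the compactly supported function $w-\one_{\hat u}$, gives
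\begin{equation}\label{eq:calib}
\MS(\hat u)=\int_{\Omega\times\R}\phi\cdot D\one_{\hat u}=\int_{\Omega\times\R}\phi\cdot Dw\le\Fl(w).
\end{equation}
(Growth of $\phi$ in $t$ is harmless, since setting $\phi=0$ for large $|t|$ preserves a), b) and both fluxes.) Thus a single $w\in\mathcal G_{\hat u}$ with $\Fl(w)<\MS(\hat u)$ excludes every calibration.

\section{A gap for the crack-tip}

Throughout this section $\Omega$ is a bounded open set containing the closed annulus
\[
\mathcal A=\{x\in\R^2:r\le|x|\le R\},
\]
and $s$ is a parameter with $0<r\le s\le R/8$. The origin need not belong to $\Omega$. As pointed out in \cite{CP}, this is what makes the nonexistence of calibrations nontrivial, because $\nabla\hat u$ is unbounded at the origin.

We begin by moving the tip. Put
\[
\chi(x)=\min\{1,\,2(1-|x|/R)_+\},\qquad T_{\pm s}(x)=x\pm s\chi(x)e_1 .
\]
As $s|\nabla\chi|\le2s/R\le1/4$, the maps $T_{\pm s}$ are bi-Lipschitz homeomorphisms of $\R^2$. They are translations on $B_{R/2}$ and equal the identity outside $B_R$. Define
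\[
u_{\pm s}=\hat u\circ T_{\pm s}^{-1},\qquad
v_{\pm s}=\begin{cases}\hat u&\text{in }B_r,\\ u_{\pm s}&\text{outside }B_r.\end{cases}
\]

\begin{lemma}\label{lem:cost}
The functions $v_{\pm s}$ belong to ${\rm SBV}(\Omega)$ and satisfy:
\begin{itemize}
\item[i)] $v_{\pm s}=\hat u$ outside $\mathcal A$, and $|v_{\pm s}|\le\sqrt R$ on $\mathcal A$;
\item[ii)] $v_{\pm s}(x)=\hat u(x\mp se_1)$ for $s<|x|<3s$;
\item[iii)] $\MS(v_s)+\MS(v_{-s})\le2\MS(\hat u)+5s^2/R+18r$.
\end{itemize}
\end{lemma}

\begin{proof}
Item i) follows from $T_{\pm s}(B_R)=B_R$, and ii) from $r\le s$ and $4s\le R/2$. The singular set of $u_{\pm s}$ is the half-line $(-\infty,\pm s]\times\{0\}$, so the two lengths in $B_R$ add up to $2R$. Write $(p,q)=\nabla\hat u$ and $(a,b)=s\nabla\chi$. The Jacobian of $T_{\pm s}$ is $1\pm a$, and a change of variables gives
\[
\int_{B_R}|\nabla u_{\pm s}|^2\,dx=\int_{B_R}\Big(\frac{(1+b^2)\,p^2}{1\pm a}+(1\pm a)\,q^2\mp2bpq\Big)\,dx .
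\]
We add the two identities. Since $a^2+b^2\le4s^2/R^2\le1/16$, and $a=b=0$ a.e.\ in $B_{R/2}$, we get from \eqref{eq:tip}
\[
\MS(u_s,B_R)+\MS(u_{-s},B_R)-2\MS(\hat u,B_R)=2\int_{B_R}\frac{a^2+b^2}{1-a^2}\,p^2\,dx
\le2\cdot\frac{16}{15}\cdot\frac{4s^2}{R^2}\cdot\frac R2\le\frac{5s^2}{R}.
\]
Passing from $u_{\pm s}$ to $v_{\pm s}$ adds at most $\MS(\hat u,B_r)+2\pi r\le9r$ to each energy. By i), the differences $\MS(v_{\pm s},\cdot)-\MS(\hat u,\cdot)$ are the same on $\Omega$ as on $B_R$, and iii) follows. Finally, $v_{\pm s}$ is bounded on $\Omega$ and of class $H^1$ off a closed set of finite length, so it lies in ${\rm SBV}(\Omega)$ \cite[Proposition 4.4]{AFP}.
\end{proof}

The two translates cross inside the open disc
\[
D=\{x:|x-2se_1|<s\}\subset\{s<|x|<3s\},
\]
which meets neither of their cracks.

\begin{lemma}\label{lem:gain}
Let $M=\max\{\hat u(\cdot-se_1),\hat u(\cdot+se_1)\}$. There are an absolute constant $\delta\in(0,1]$ and a function $g\in C_c^\infty(D)$ with $|g|\le\sqrt s$ such that
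\[
\int_D|\nabla(M+g)|^2\,dx\le\int_D|\nabla M|^2\,dx-\delta s .
\]
\end{lemma}

\begin{proof}
By the homogeneity in \eqref{eq:tip} we may take $s=1$: the rescaling $g\mapsto\sqrt s\,g(\cdot/s)$ multiplies both integrals by $s$. At the centre of $D$ both translates vanish, and their $x_2$-derivatives are $(2\pi)^{-1/2}$ and $(6\pi)^{-1/2}$. So the continuous function $M\in H^1(D)$ is not differentiable there, and by Weyl's lemma it is not weakly harmonic. Hence some $g\in C_c^\infty(D)$ has $\int_D\nabla M\cdot\nabla g\,dx<0$, and a small positive multiple of it has the required properties.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, whenever $0<r\le cR$ and the bounded open set $\Omega$ contains $\{r\le|x|\le R\}$, some $w\in\mathcal G_{\hat u}$ with values in $\{0,\frac12,1\}$ satisfies
\[
\Fl(w)\le\MS(\hat u)-cR .
\]
In particular, the crack-tip has no calibration in $\Omega$. On the annulus $\Omega_L$, for every sufficiently large $L$,
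\[
\inf_{w\in\mathcal G_{\hat u}}\Fl(w)\le\MS(\hat u)-ce^{-L}<\MS(\hat u).
\]
\end{theorem}

\begin{proof}
Take $c=\delta^2/400$ and $s=\delta R/10$, so that $r\le s\le R/8$. Let $m=\min\{v_s,v_{-s}\}$ and $M=\max\{v_s,v_{-s}\}$. In $D$ these functions have no jumps, and $M$ is the function of Lemma \ref{lem:gain}. With $g$ from that lemma, define
\[
w=\begin{cases}
\frac12\big(\one_{v_s}+\one_{v_{-s}}\big)&\text{on }(\Omega\setminus D)\times\R,\\[2pt]
\frac12\big(\one_{m}+\one_{M+g}\big)&\text{on }D\times\R .
\end{cases}
\]
Because $\one_m+\one_M=\one_{v_s}+\one_{v_{-s}}$, the first formula holds over the whole open set $\Omega\setminus\operatorname{supp}g$. So $w\in{\rm BV}_{\rm loc}(\Omega\times\R)$, and $Dw$ has no additional part over $\partial D$. Moreover $w=\one_{\hat u}$ outside $\mathcal A\times[-2\sqrt R,2\sqrt R]$, whence $w\in\mathcal G_{\hat u}$.

Let $\phi\in K$, and apply \eqref{eq:basic} on $\Omega\setminus D$ and on $D$. Using Lemma \ref{lem:gain} and the identity $|\nabla m|^2+|\nabla M|^2=|\nabla v_s|^2+|\nabla v_{-s}|^2$ a.e.\ in $D$, and then Lemma \ref{lem:cost}, we obtain
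\begin{align*}
2\int_{\Omega\times\R}\phi\cdot Dw
&\le\MS(v_s,\Omega\setminus D)+\MS(v_{-s},\Omega\setminus D)+\int_D\big(|\nabla m|^2+|\nabla(M+g)|^2\big)\,dx\\
&\le\MS(v_s)+\MS(v_{-s})-\delta s\\
&\le2\MS(\hat u)+5s^2/R+18r-\delta s .
\end{align*}
Here $5s^2/R-\delta s=-20cR$ and $18r\le18cR$. Therefore $\Fl(w)\le\MS(\hat u)-cR$, and \eqref{eq:calib} excludes a calibration.

For $\Omega_L$, take $r=2e^{-4L}$ and $R=e^{-L}$, which is allowed once $2e^{-3L}\le c$. Then $2\sqrt R<2$, so $w$ is also admissible on the truncated cylinder $\Omega_L\times(-2,2)$ used in \cite{CP}.
\end{proof}

By Theorem \ref{thm:BD}, the lifted infimum is thus strictly smaller than the infimum of $\MS$ with the same boundary values. The following remarks are complements and play no part in the proof.

\begin{remark}[Size of the gap]\label{rem:constants}
One can take $\delta=0.009$. Indeed, let $s=1$. Since $\partial_1\hat u=-(2\pi\rho)^{-1/2}\sin(\theta/2)$, the function $M$ equals $\hat u(\cdot-e_1)$ in the upper half of $D$ and $\hat u(\cdot+e_1)$ in the lower half. Across the axis, $\partial_2M$ jumps by the convex function
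\[
J(x_1)=(2\pi)^{-1/2}\big((x_1-1)^{-1/2}-(x_1+1)^{-1/2}\big),\qquad 1<x_1<3.
\]
For the cone $g=\tau(1-|x-2e_1|)$ with $\tau=J(2)/\pi$, integration by parts and the convexity of $J$ give
\[
\int_D\big(|\nabla(M+g)|^2-|\nabla M|^2\big)\,dx=\pi\tau^2-2\int_1^3J(x_1)g(x_1,0)\,dx_1
\le-\frac{J(2)^2}{\pi}=-\frac{(1-1/\sqrt3)^2}{2\pi^2}<-0.009 .
\]
It remains to approximate $g$ in $H^1_0(D)$ by test functions bounded by $1$. Consequently $c=2\cdot10^{-7}$ is admissible. As $\Fl\ge0$ and $\MS(\hat u,\Omega_L)\le4e^{-L}$, on $\Omega_L$ we have
\[
2\cdot10^{-7}\,e^{-L}\le\MS(\hat u)-\inf_{w\in\mathcal G_{\hat u}}\Fl(w)\le4e^{-L}\qquad\text{for all }L\ge6 .
\]
The lower bound in \cite{CP} is approximately $(0.203-8\pi/(3L))e^{-2L}$, and becomes positive just before $L=42$.
\end{remark}

\begin{remark}[Other liftings]\label{rem:local}
The gap cannot be closed by changing the constraints a) and b), as long as the lifting stays local in $x$. Let $G(w,A)$ be convex in $w$ and additive in the Borel set $A\subset\Omega$. Assume that it depends only on the values of $w$ over an arbitrary open neighbourhood of $A$, and that $G(\one_v,A)\le\MS(v,A)$ for $v\in{\rm SBV}(\Omega)$. Then the chain of inequalities in the proof of Theorem \ref{thm:main} holds with $2G(w,\Omega)$ on the left, and so $G(w,\Omega)\le\MS(\hat u)-cR$.
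\end{remark}

\begin{remark}[The competitor of Carioni and Patrini]
In \cite{CP} the strict inequality is stated for the particular function $w_L=\frac12\int_{-1}^1\one_{\hat u+ah}\,da$ on $\Omega_L\times\R$, where
\[
h(x)=\varepsilon\min\big\{1,\,2\big(1-|2+L^{-1}\log|x|\,|\big)_+\big\},\qquad\varepsilon=e^{-L}.
\]
To cover that formulation as well, we record a condensed version of their argument. One computes $\int|\nabla h|^2\,dx=8\pi\varepsilon^2/L$. For $L\ge6$, on $A=\{\varepsilon^2/16<|x|<\varepsilon^2/8\}\setminus S_{\hat u}$ we have $h=\varepsilon$ and $|\nabla\hat u|\ge1/\varepsilon$. For $\phi\in K$, formula \eqref{eq:flux}, the sign $\phi^t\ge0$ and b) yield
\[
\int_{A\times\R}\phi\cdot Dw_L\le\int_A\frac{\nabla\hat u}{2\varepsilon}\cdot\int_{\hat u-\varepsilon}^{\hat u+\varepsilon}\phi^x\,dt\,dx
\le\frac12\int_A|\nabla\hat u|^2\,dx=\MS(\hat u,A)-\frac{\varepsilon^2}{32}.
\]
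Averaging \eqref{eq:basic} in $a$ bounds the flux over $\Omega_L\setminus A$ by $\MS(\hat u,\Omega_L\setminus A)+\frac13\int|\nabla h|^2\,dx$. Hence $\Fl(w_L)\le\MS(\hat u)-\varepsilon^2\big(\frac1{32}-\frac{8\pi}{3L}\big)<\MS(\hat u)$ for large $L$.
\end{remark}

\end{document}
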